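\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{tm}{Theorem}[section]
\newtheorem{lm}[tm]{Lemma}
\newtheorem{coro}[tm]{Corollary}
\newtheorem{pro}[tm]{Proposition}
\newtheorem*{thmain}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[tm]{Definition}
\newtheorem{rema}[tm]{Remark}
\newtheorem{ex}[tm]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathbb F}
\newcommand{\K}{\mathbb K}
\newcommand{\T}{\mathbb T}
\newcommand{\Pp}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cO}{\mathcal O}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fq}{\mathfrak q}
\newcommand{\al}{\alpha}
\newcommand{\bb}{\beta}
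\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}

\begin{document}

\title{The exact multigraded regularity of toric complete intersections}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $Y$ be a $0$-dimensional complete intersection in a complete simplicial toric variety of dimension $n$. We determine all degrees in which the multigraded Hilbert function of $Y$ equals $\deg Y$. This replaces a bound of \c{S}ahin and Soprunov by an equality, and $Y$ need not be reduced, lie in the torus, or have semi-ample degrees. For $Y$ in the torus the answer is the translate, by the critical degree, of a set that depends only on the rays of the fan. Among reduced intersections of $n$ hypersurfaces lying in the torus, this equality characterizes those whose ideal is generated by the $n$ equations, and it is equivalent to a combinatorial condition on the degrees. We also describe the duals of the associated evaluation codes and bound their minimum distance.
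\end{abstract}

\keywords{multigraded Hilbert function, toric varieties, Cayley--Bacharach theorem, evaluation codes}

\maketitle

\section{Introduction}

Let $S=\K[x_1,\dots,x_r]$ be the homogeneous coordinate ring of an $n$-dimensional complete simplicial toric variety $X$, where $\K$ is algebraically closed. It is graded by $\cA=\Cl(X)$, and the degrees $\bb_j=\deg x_j$ generate a semigroup $\N\bb$. The \emph{multigraded regularity} $\reg(Y)$ of a $0$-dimensional subscheme $Y\subset X$ consists of the degrees $\al$ in which the Hilbert function $H_Y(\al)=\dim_\K(S/I(Y))_\al$ equals $\deg Y$.

Suppose that $Y$ is reduced, lies in the torus $\T^n$, and that $I(Y)$ has $n$ generators of semi-ample degrees $\al_1,\dots,\al_n$. \c{S}ahin and Soprunov \cite{SS} proved that
\begin{equation}\label{e:koszul}
H_Y(\al)=\sum_{I\subseteq\{1,\dots,n\}}(-1)^{|I|}\,|P_{\al-\al_I}\cap M|,\qquad \al_I=\sum_{i\in I}\al_i,
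\end{equation}
that $H_Y$ is non-decreasing, and that
\begin{equation}\label{e:old}
\al_1+\dots+\al_n+\N\bb\subseteq\reg(Y).
\end{equation}
Here $P_\gamma$ is the polytope of the degree $\gamma$ and $M$ is the character lattice. Bender and Telen \cite{BT} later treated, over $\mathbb C$, every finite scheme cut out by $n$ forms of semi-ample degrees. They showed that $\al_1+\dots+\al_n$ plus any semi-ample degree lies in the regularity, and found smaller degrees for unmixed, weighted homogeneous and multihomogeneous systems. Chardin and Nemati \cite{CN} gave a sharp bound for forms of a single bidegree on a product of two projective spaces.

We compute $\reg(Y)$ exactly, for every $X$. Let $\rho=\sum_i\al_i-\sum_j\bb_j$ be the critical degree, and let $C\subset\cA\otimes\R$ be the effective cone, spanned by the $\bb_j$. For a face $\tau$ of $C$, let $\Z\tau$ be the group generated by the $\bb_j$ lying on $\tau$, and let $\bb_\tau$ be their sum. Put
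\[
\Omega=\{\gamma\in\cA\ :\ -\gamma\notin\N\bb+\Z\tau\ \text{ for every facet $\tau$ of $C$}\}.
\]
This set contains all degrees interior to $C$. It contains no others if every degree in $C$ belongs to $\N\bb$. For subschemes of the torus our results read as follows (see Theorem~\ref{T:torus}).

\begin{thmain}
Let $Y\subset\T^n$ be a $0$-dimensional subscheme, possibly non-reduced, whose ideal $I(Y)$ has $n$ homogeneous generators of arbitrary degrees $\al_1,\dots,\al_n$. Let $\al\in\cA$. Then\\
{\rm(\textbf{i})} $H_Y(\al)=\deg Y$ if and only if $\al\in\rho+\Omega$;\\
{\rm(\textbf{ii})} $H_Y(\al)=\sum_\tau(-1)^{\operatorname{codim}\tau}H_Y(\rho-\al+k\bb_\tau)$ for $k\gg0$, where $\tau$ runs over all faces of $C$;\\
{\rm(\textbf{iii})} if $Y$ is reduced and $\al\notin\rho+\Omega$, then a form of degree $\al$ that vanishes at all but one point of $Y$ vanishes on $Y$.
\end{thmain}

Since $\sum_j\bb_j+\N\bb\subseteq\Omega$, part (\textbf{i}) contains \eqref{e:old}. For semi-ample degrees it remains true when $Y$ leaves the torus (Corollary~\ref{C:semiample}). For arbitrary degrees and arbitrary position of $Y$, the exact answer is given by Corollary~\ref{C:general} and Remark~\ref{R:singular}.

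The remaining hypothesis is that the $n$ equations generate $I(Y)$. We show that the inclusion $\rho+\Omega\subseteq\reg(Y)$ does not need it, and that equality does. Precisely, let $n$ forms cut out a finite reduced subscheme $Y$ of $X$ contained in $\T^n$. By Theorem~\ref{T:converse}, each of (\textbf{i}) and \eqref{e:koszul} holds for all $\al$ if and only if the forms generate $I(Y)$, and whether they do can be read from their degrees. When they do not, $\reg(Y)$ is in general not determined by the degrees \cite{CN}, so one asks for the optimal bound. For ample degrees we find it on smooth toric surfaces and on all products of projective spaces (Theorem~\ref{T:ample}). The same description fails on a toric threefold, and we do not determine the optimal bound for this larger class of schemes on every $X$.

For $X=\Pp^n$ the theorem above is the classical duality for complete intersections, see \cite{DGO}. In that case the bound for isolated zeros of arbitrary systems is contained in work of Chardin and Philippon \cite{CP}. Our proof combines the comparison map of linkage theory \cite{PS} with Ishida's complex \cite{Ish}. The set $\Omega$ is the set of degrees of the canonical module of $\K[\N\bb]$, whose description by facets goes back to Goto and Watanabe \cite{GW}.

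Section~\ref{S:prel} fixes notation and proves three lemmas. The results on the Hilbert function are in Section~\ref{S:mhf}. In Section~\ref{S:codes} we apply them to evaluation codes. We decide which codes are trivial, compute their duals, and bound the minimum distance, including in the range left open in \cite[Remark 4.6]{SS}.

\section{Preliminaries}\label{S:prel}

Our references for toric geometry are \cite{Cox,CLS}. The characteristic of $\K$ is arbitrary and $\cA$ may have torsion. We write $[r]=\{1,\dots,r\}$, $d=r-n$ and $\fm=\la x_1,\dots,x_r\ra$, and $B$ denotes the irrelevant ideal. The fibres of the quotient map $\pi:\K^r\setminus V(B)\to X$ are orbits of $G=\Hom(\cA,\K^*)$ and have dimension $d$. As $X$ is complete, we can fix a homomorphism $h:\cA\to\Z$ with all $h(\bb_j)>0$. In particular, every component of the zero set of a homogeneous ideal passes through $0\in\K^r$.

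For $E\subseteq[r]$ put $x_E=\prod_{j\in E}x_j$ and $\bb_E=\deg x_E$. Let $\N E$, $\Z E$ and $C_E$ be the semigroup, the group and the real cone generated by $\{\bb_j:j\in E\}$. The cone $C_E$ is pointed. We identify a face of $C_E$ with the set $\tau$ of those $j\in E$ for which $\bb_j$ lies on it, and we call $\tau$ a \emph{face of $E$}. The vertex corresponds to $\tau=\emptyset$. If $\dim C_E=d$ and $\tau$ is a facet of $E$, we choose $\ell_\tau:\cA\to\Z$ with $\ell_\tau(\bb_j)=0$ for $j\in\tau$ and $\ell_\tau(\bb_j)>0$ for $j\in E\setminus\tau$.

For $E=[r]$ the function $\ell_\tau$ is non-negative on $\N\bb+\Z\tau$, so $\Omega$ contains the degrees interior to $C=C_{[r]}$. If $\ell_\tau(\gamma)\geq0$, then $\gamma+k\bb_\tau$ lies in $C$ for $k\gg0$. This proves the description of $\Omega$ in the introduction when every degree in $C$ belongs to $\N\bb$.

Let $v_1,\dots,v_r$ be the primitive generators of the rays. A choice of $a\in\Z^r$ of degree $\gamma$ gives the polyhedra
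\[
P^\tau_\gamma=\{m\in M_\R:\la m,v_j\ra\geq-a_j\text{ for all }j\notin\tau\},\qquad P_\gamma=P_\gamma^\emptyset .
\]
The lattice points of $P_\gamma^\tau$ correspond to the monomials of degree $\gamma$ in $S[x_\tau^{-1}]$. Thus $\al\in\rho+\Omega$ means that $P^\tau_{\rho-\al}\cap M=\emptyset$ for every facet $\tau$ of $[r]$.

From now on we fix non-zero degrees $\al_1,\dots,\al_n\in\N\bb$. A \emph{system} is an element $F=(F_1,\dots,F_n)$ of $\cF=\prod_iS_{\al_i}$. We write $J$ for the ideal it generates, and $V_X(J)$ for the subscheme of $X$ it defines. The ideal of a second system $F'$ is denoted $J'$.

Let $Y$ be a non-empty set of isolated points of $V_X(J)$, with the scheme structure of $V_X(J)$. For $p\in Y$ let $E_p$ be the set of indices of the non-zero homogeneous coordinates of $p$. Since $X$ is simplicial, $\dim C_{E_p}=d$, and $\Spec S[x_{E_p}^{-1}]_0$ is an affine chart around $p$. The idempotent of the isolated point $p$ splits off a graded factor $L_p$ of $(S/J)[x_{E_p}^{-1}]$. Its spectrum is the open subscheme of $V(J)$ supported on $\pi^{-1}(p)$. Its graded pieces are finite-dimensional, and $(L_p)_0=\cO_{Y,p}$. Put
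\[
I_p=\ker(S\to L_p),\quad R_p=S/I_p,\quad I(Y)=\bigcap_{p\in Y}I_p,\quad R=S/I(Y)\subseteq L=\prod_{p\in Y}L_p .
\]
Then $L_p=R_p[x_{E_p}^{-1}]$, and $V(I_p)$ is the closure of $\pi^{-1}(p)$. If $Y=V_X(J)$, then $I(Y)=J:B^\infty$.

\begin{defi}
We call $Y$ a \emph{complete intersection} if $I(Y)=J$.
\end{defi}

This includes all $0$-dimensional complete intersections in the sense of \cite{SS}. Indeed, their ideals are unmixed and agree with their $B$-saturation in Cartier degrees. If such an ideal $J$ had a minimal prime containing $B$, some form in $J:B^\infty$ would lie outside that prime. A power of this form has Cartier degree and is not in $J$, which is a contradiction.

If $Y$ lies in the smooth locus of $X$, then $\Z E_p=\cA$ for all $p$, so $\dim L_\al=\deg Y$ for all $\al$. In this case
\begin{equation}\label{e:reg}
\al\in\reg(Y)\iff R_\al=L_\al .
\end{equation}
For $Y\subset\T^n$ we have $E_p=[r]$ and $L=S[x_{[r]}^{-1}]\otimes_{\K[M]}\cO(Y)$. We use this formula to define $L$, $I(Y)$ and $R$ for any finite subscheme of $\T^n$.

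The first lemma recognizes complete intersections in the torus. It involves the following condition on the degrees:
\begin{equation}\label{e:hall}
\#\{i:S_{\al_i}\subseteq\la x_j:j\in E\ra\}<|E|\quad\text{for every non-empty }E\subseteq[r].
\end{equation}

\begin{lm}\label{L:ci}
A system $F$ satisfies $J=I(Y)$ for some finite $Y\subset\T^n$ if and only if
\begin{equation}\label{e:small}
\dim V(J,x_{[r]})<d .
\end{equation}
If one system satisfies \eqref{e:small}, then \eqref{e:hall} holds. If \eqref{e:hall} holds, then a general system satisfies \eqref{e:small}.
\end{lm}

\begin{proof}
If $J=I(Y)$, then $V(J)$ is the closure of a $d$-dimensional subset of $\T^r$, which gives \eqref{e:small}. Conversely, every component of $V(J)$ contains $0$ and has dimension at least $d$. So \eqref{e:small} forces it to have dimension $d$ and to meet $\T^r$. Then $J$ is unmixed, $x_{[r]}$ is a non-zerodivisor modulo $J$, and $J=I(Y)$ for the finite scheme $Y=V_X(J)\cap\T^n$.

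If \eqref{e:hall} fails for $E$, then $V(J)\cap V(x_j:j\in E)$ contains $0$ and is defined by at most $n$ equations. So \eqref{e:small} fails. Now assume \eqref{e:hall}, and consider the torus in $\K^r$ on which exactly the coordinates in $E\neq\emptyset$ vanish. At least $n-|E|+1$ of the linear systems $S_{\al_i}$ have no base points on it. A general $V(J)$ therefore meets it in dimension at most $(r-|E|)-(n-|E|+1)=d-1$.
\end{proof}

The next lemma extends Ishida's complex from semigroup rings to the rings above. The argument follows the usual one, see \cite{Ish} and \cite[Section 6.2]{BH}.

\begin{lm}\label{L:ishida}
Let either $W=R_p$ and $E=E_p$, or $W=R$ and $E=[r]$ for a finite $Y\subset\T^n$. Then the graded modules $H^i_\fm(W)$ are the cohomology of the complex
\[
U^\bullet:\quad 0\to W\to\bigoplus_{\dim\tau=1}W[x_\tau^{-1}]\to\dots\to\bigoplus_{\dim\tau=d-1}W[x_\tau^{-1}]\to W[x_E^{-1}]\to0 .
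\]
Here $\tau$ runs over the faces of $E$, and the maps are localizations with the incidence signs of a cross-section of $C_E$.
\end{lm}

\begin{proof}
Let $\fq$ be a prime of $W$ and put $\nu=\{j:x_j\notin\fq\}$. The prime $\fq$ contains some $I_p$ with $E_p=E$. The variables outside $E$ are nilpotent in $R_p$, so $\nu\subseteq E$.

We claim that $\nu$ is a face of $E$. Let $\tau$ be the smallest face containing $\nu$. Then $\bb_\nu$ lies in the relative interior of $C_\tau$. So some power $x_\nu^k$ has the same degree as a monomial $x^u$ with support exactly $\tau$. Their ratio is a unit of the Artinian local ring $\cO_{Y,p}$. Hence $x^u-cx_\nu^k$ is nilpotent in $R_p$ for some $c\neq0$. It follows that $x^u\notin\fq$, so $\nu=\tau$.

Let $Q$ be the injective hull of $W/\fq$. Then $Q[x_\tau^{-1}]$ equals $Q$ if $\tau\subseteq\nu$, and is zero otherwise. Thus $U^\bullet\otimes Q$ is the augmented cellular cochain complex of a cross-section of $C_\nu$, with coefficients in $Q$. It is exact unless $\nu=\emptyset$, that is, unless $\fq=\fm$. Applying this to an injective resolution of $W$ shows that the cohomology of $U^\bullet$ is $\fm$-torsion.

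Let $\check C^\bullet$ be the \v{C}ech complex on $x_1,\dots,x_r$ that computes $H^\bullet_\fm$. By the above, the projection $\check C^\bullet\otimes U^\bullet\to U^\bullet$ is a quasi-isomorphism. So is the projection $\check C^\bullet\otimes U^\bullet\to\check C^\bullet\otimes W$, since some variable is invertible on each $W[x_\tau^{-1}]$ with $\tau\ne\emptyset$. Both projections preserve degrees.
\end{proof}

For a finitely generated graded module $W$ put $D(W)=\Ext^n_S(W,S(-\al_{[n]}))$. The module $H^r_\fm(S)$ is the graded dual of $S(-\bb_{[r]})$. Applying this to a free resolution of $W$ gives local duality (cf.\ \cite[Theorem 3.6.19]{BH}) in the form
\begin{equation}\label{e:duality}
D(W)_\al\cong\Hom_\K\big(H^d_\fm(W)_{\rho-\al},\K\big),
\end{equation}
compatibly with the action of $S$.

\begin{lm}\label{L:link}
Let $Y$ be a set of isolated points of $V_X(J)$. There is a degree-preserving homomorphism $\theta:D(R)\to S/J$ which is an isomorphism at every point of $\pi^{-1}(Y)$. Its image is annihilated by $I(Y)$, and the composite $D(R)\to S/J\to R\subseteq L$ is injective.
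\end{lm}

\begin{proof}
The surjection $S/J\to R$ lifts to a map from the Koszul complex of $F$ to a graded free resolution of $R$. Apply $\Hom_S(-,S(-\al_{[n]}))$ and take the $n$-th cohomology. This gives $\theta$. At a point of $\pi^{-1}(Y)$ the ideals $J$ and $I(Y)$ agree and have height $n$. There both complexes resolve $R$, so $\theta$ is an isomorphism.

The ideal $I(Y)$ annihilates $D(R)$, and hence the image of $\theta$. Choose a regular sequence $g_1,\dots,g_n$ in $I(Y)$. Ignoring degrees, $D(R)\cong\Hom_S(R,S/\la g_1,\dots,g_n\ra)$, so all associated primes of $D(R)$ have height $n$. They are therefore generic points of $\pi^{-1}(Y)$. The map $D(R)\to R$ is injective at these primes, so it is injective.
\end{proof}

\section{Multigraded Hilbert function}\label{S:mhf}

\subsection{The regularity of a complete intersection}

We work one point at a time. The space $(R\cap L_p)_\al$ consists of the classes of forms of degree $\al$ that vanish on $Y$ away from $p$. Put
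\[
\Theta_p=\sum_{\tau\text{ facet of }E_p}R_p[x_\tau^{-1}]\subseteq L_p,
\]
and let $\Gamma_p$ be the set of degrees of the monomials not in $I_p$. The variables in $E_p$ are non-zerodivisors of $R_p$ and the others are nilpotent. Hence $\Gamma_p$ is a finite union of translates of $\N E_p$, and
\begin{equation}\label{e:support}
(\Theta_p)_\gamma\neq0\iff\gamma\in\Gamma_p+\Z\tau\ \text{ for some facet $\tau$ of $E_p$}.
\end{equation}

\begin{tm}\label{T:point}
Let $Y$ be a set of isolated points of $V_X(J)$. For all $p\in Y$ and $\al\in\cA$,
\[
\dim(L_p)_\al-\dim(R\cap L_p)_\al\leq\dim(\Theta_p)_{\rho-\al}.
\]
Equality holds if $Y$ is a complete intersection.
\end{tm}

\begin{proof}
For $p'\neq p$ the set $V(I_p)$ misses $\pi^{-1}(p')$, so $I_pL_{p'}=L_{p'}$. Hence $R\cap L_p$ is the annihilator of $I_p$ in $R$. Lemma~\ref{L:link}, applied to $\{p\}$, now identifies $D_p=D(R_p)$ with a graded submodule of $R\cap L_p$ such that $D_p[x_{E_p}^{-1}]=L_p$.

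If $Y$ is a complete intersection, then $F$ is a regular sequence. The connecting homomorphisms of $\Ext$ then give a graded isomorphism
\[
R\cap L_p=\Hom_S(R_p,S/J)\cong\Ext^n_S(R_p,S(-\al_{[n]}))=D_p .
\]
So both assertions follow once we prove that
\begin{equation}\label{e:goal}
\dim(D_p)_\al=\dim(L_p)_\al-\dim(\Theta_p)_{\rho-\al}.
\end{equation}

By Lemma~\ref{L:ishida} we have $H^d_\fm(R_p)=L_p/\Theta_p$, and \eqref{e:duality} gives
\begin{equation}\label{e:almost}
\dim(D_p)_\al=\dim(L_p)_{\rho-\al}-\dim(\Theta_p)_{\rho-\al}.
\end{equation}
Put $\delta=\bb_{E_p}$, and apply \eqref{e:almost} to $\al+k\delta$ with $k\gg0$. The finite-dimensional space $(L_p)_\al$ is the increasing union of the spaces $x_{E_p}^{-k}(D_p)_{\al+k\delta}$. So the left side becomes $\dim(L_p)_\al$. The first term on the right does not change, because $x_{E_p}$ is a unit of $L_p$. The second term becomes zero by \eqref{e:support}, because $\ell_\tau(\delta)>0$ and $\ell_\tau$ is bounded below on $\Gamma_p+\Z\tau$. Thus $\dim(L_p)_\al=\dim(L_p)_{\rho-\al}$, and \eqref{e:almost} is the same as \eqref{e:goal}.
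\end{proof}

\begin{coro}\label{C:general}
If $\rho-\al\notin\Gamma_p+\Z\tau$ for all $p\in Y$ and all facets $\tau$ of $E_p$, then $R_\al=L_\al$. The converse holds if $Y$ is a complete intersection.
\end{coro}

\begin{proof}
We have $R_\al=L_\al$ if and only if $(R\cap L_p)_\al=(L_p)_\al$ for all $p$. Now use Theorem~\ref{T:point} and \eqref{e:support}.
\end{proof}

\begin{rema}\label{R:singular}
By \eqref{e:reg}, the corollary computes $\reg(Y)$ for every complete intersection in the smooth locus. It also covers both kinds of ideals allowed in \cite{SS} when $Y$ meets the singular locus.

If the $\al_i$ are Cartier, then $(L_p)_\al$ is the quotient of the stalk of $\cO_X(\al)$ by a fixed system of parameters of $\cO_{X,p}$. This stalk is a Cohen--Macaulay module of rank one, so the length of the quotient does not depend on $\al$. Hence \eqref{e:reg} remains true.

If $I(Y)$ is radical, then $\Gamma_p=\N E_p$, and $\dim(L_p)_\al$ is $1$ for $\al\in\Z E_p$ and $0$ otherwise. In this case $\reg(Y)$ consists of the degrees in $\bigcap_p\Z E_p$ that satisfy the condition of the corollary.
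\end{rema}

In the torus the condition no longer depends on the point.

\begin{tm}\label{T:torus}
Let $Y\subset\T^n$ be a set of isolated points of $V_X(J)$, with its scheme structure. Then $\rho+\Omega\subseteq\reg(Y)$. If $Y$ is a complete intersection, then the following hold.\\
{\rm(\textbf{i})} $\reg(Y)=\rho+\Omega$.\\
{\rm(\textbf{ii})} For every $\al\in\cA$ and $k\gg0$,
\[
H_Y(\al)=\sum_{\tau\text{ face of }[r]}(-1)^{d-\dim\tau}H_Y(\rho-\al+k\bb_\tau).
\]
{\rm(\textbf{iii})} If $Y$ is reduced and $\al\notin\rho+\Omega$, then no form of degree $\al$ is non-zero at exactly one point of $Y$.
\end{tm}

\begin{proof}
Here $E_p=[r]$ and $\Gamma_p=\N\bb$ for all $p$. The inclusion and (\textbf{i}) follow from Corollary~\ref{C:general}. Under the assumptions of (\textbf{iii}), Theorem~\ref{T:point} shows that $(R\cap L_p)_\al$ is a proper subspace of the line $(L_p)_\al$. So it is zero for every $p$.

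For (\textbf{ii}), note that $R$ is Cohen--Macaulay of dimension $d$. Hence the complex of Lemma~\ref{L:ishida} has cohomology only in its last place. As $D(R)\cong R$, this cohomology has dimension $H_Y(\al)$ in degree $\rho-\al$, by \eqref{e:duality}. Take the Euler characteristic in that degree, and use that $\dim R[x_\tau^{-1}]_\gamma=H_Y(\gamma+k\bb_\tau)$ for $k\gg0$.
\end{proof}

The next statement sharpens \cite[Theorem 3.16]{SS} and removes its hypothesis on non-zerodivisors.

\begin{coro}\label{C:semiample}
If $Y\subset X$ is a complete intersection with semi-ample degrees, then $\reg(Y)=\rho+\Omega$.
\end{coro}

\begin{proof}
Since $V(J)$ is the closure of $\pi^{-1}(Y)$, we have $\dim(V(J)\cap V(B))<d$. By semicontinuity of the dimension at the origin, the same holds for a general system $F'$. The $S_{\al_i}$ have no base points on $X$, so $Y'=V_X(J')$ is contained in $\T^n$. Therefore $V(J',x_{[r]})\subseteq V(B)$, and $Y'$ is a complete intersection by Lemma~\ref{L:ci}.

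The Koszul resolutions give $H_Y=H_{Y'}$. As $X$ is Cohen--Macaulay, both $\deg Y$ and $\deg Y'$ equal the intersection number $\al_1\cdots\al_n$. So $\reg(Y)=\reg(Y')=\rho+\Omega$.
\end{proof}

\begin{ex}
On the Hirzebruch surface $\mathcal H_\ell$ the variables $x,y,z,w$ have degrees $(1,0)$, $(-\ell,1)$, $(1,0)$, $(0,1)$, and $\Omega=(1-\ell,1)+\N\bb$. For $\ell=2$ and degrees $(4,0),(0,2)$ we get $\rho=(4,0)$ and $\reg(Y)=(3,1)+\N\bb$. For degrees $(2,0),(0,4)$ we get $\rho=(2,2)$ and $\reg(Y)=(1,3)+\N\bb$. These are the regions found by computation in \cite[Examples 3.15 and 4.4]{SS}.

Now take $\ell=1$ and $J=\la x^a,y^b\ra$, which is supported at a fixed point $p$. Then $\rho=(a-b-1,b-2)$, and $\Gamma_p$ is the union of the sets $(i-j,j)+\N^2$ with $0\le i<a$ and $0\le j<b$. Corollary~\ref{C:general} gives $\reg(Y)=(a-1,b-1)+\N^2$. For $b\geq2$ this does not contain $\al_1+\al_2=(a-b,b)$. So semi-ampleness is needed in Corollary~\ref{C:semiample}.
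\end{ex}

\begin{ex}
Let $X$ be the surface with rays $(1,0)$, $(-2,1)$, $(1,-2)$, $(0,1)$, so that $\bb_j=(1,j-1)$. The ideal $J=\la x_2^3-x_1^2x_4,\ x_3^3-x_1x_4^2\ra$ satisfies \eqref{e:small} and defines a scheme $Y\subset\T^2$ of degree $3$. The degree $\al_1=(3,3)$ is not Cartier. We have $\rho=(2,3)$ and $\Omega=\{(1,1),(1,2)\}+\N\bb$. Thus $\reg(Y)$ has two minimal elements, $(3,4)$ and $(3,5)$, while $\al_1+\al_2=(6,9)$.
\end{ex}

Part (\textbf{i}) of Theorem~\ref{T:torus} extends to all arithmetically Cohen--Macaulay subschemes of the torus. In multiprojective spaces, the relation between the last syzygies of such a scheme and the forms separating its points was studied by Guardo and Van Tuyl \cite{GV}.

\begin{pro}\label{P:acm}
Let $Y\subset\T^n$ be a non-empty finite subscheme such that $R$ is Cohen--Macaulay. Let $\bigoplus_kS(-b_k)$ be the last module in the minimal free resolution of $R$. Put $\rho_k=b_k-\bb_{[r]}$ and $\Theta=\sum_\tau R[x_\tau^{-1}]\subseteq L$, where $\tau$ runs over the facets of $[r]$. There are non-zero functionals $\lambda_k:L_{\rho_k}\to\K$ such that, for all $\al$,
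\begin{equation}\label{e:perp}
R_\al=\{f\in L_\al:\lambda_k(f\,\Theta_{\rho_k-\al})=0\text{ for all }k\}.
\end{equation}
Consequently $\reg(Y)=\bigcap_k(\rho_k+\Omega)$.
\end{pro}

\begin{proof}
By Lemma~\ref{L:ishida} and local duality, the canonical module $\omega=\Ext^n_S(R,S(-\bb_{[r]}))$ is the graded dual of $L/\Theta$. We view it inside the graded dual of $L$, which is an $L$-module. Its minimal generators have degrees $-\rho_k$, so they are non-zero functionals $\lambda_k$ on $L_{\rho_k}$.

We have $\Hom_R(\omega,\omega)=R$ by \cite[Theorem 3.3.4]{BH}. So an element $f\in L$ with $f\omega\subseteq\omega$ acts on $\omega$ as some $g\in R$. A monomial multiple of $f-g$ lies in $R$ and annihilates $\omega$. This multiple is zero, and hence $f=g$. Thus $f\in R$ if and only if every $f\lambda_k$ vanishes on $\Theta$, which is \eqref{e:perp}.

Finally, $\Theta_{\rho_k-\al}=0$ if $\al\in\rho_k+\Omega$. Otherwise this space contains a Laurent monomial, and then $L_\al\Theta_{\rho_k-\al}=L_{\rho_k}$, on which $\lambda_k$ is not zero.
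\end{proof}

\subsection{The converse}

We now show that the hypothesis $I(Y)=J$ is necessary, and that it depends only on the degrees. The setting is that of the toric complete intersections of \cite{Sop}, see \cite[Remark 4.1]{SS}. Condition \eqref{e:hall} is an analogue, for arbitrary systems, of the mixed dominating condition for lattice ideals \cite{FS,MT}, which was applied to toric codes in \cite{Sah}.

We use two classical results. The first is the \emph{connectedness theorem} \cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA}. Suppose that the zero set of $n$ polynomials on $\K^r$ is, near a point, the union of two closed sets neither of which contains the other. Then their intersection has dimension at least $r-n-1$ at that point.

The second is the \emph{refined B\'ezout theorem} \cite[Theorem 12.3]{Ful}. For $n$ hypersurfaces in $\Pp^{r-1}$, the sum of the degrees of the irreducible components of their intersection is at most the product of their degrees. In this sum the components of codimension $n$ may be counted with their lengths.

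\begin{tm}\label{T:converse}
Suppose that $Y=V_X(J)$ is non-empty, finite, reduced and contained in $\T^n$. The following are equivalent.\\
{\rm(\textbf{a})} $I(Y)=J$.\\
{\rm(\textbf{b})} Formula \eqref{e:koszul} holds for all $\al\in\cA$.\\
{\rm(\textbf{c})} $\reg(Y)=\rho+\Omega$.\\
{\rm(\textbf{d})} The degrees $\al_1,\dots,\al_n$ satisfy \eqref{e:hall}.
\end{tm}

\begin{proof}
Condition (\textbf{a}) implies (\textbf{b}) by the Koszul resolution, and (\textbf{c}) by Theorem~\ref{T:torus}.

Let $\cY\subset\cF\times\T^n$ be the scheme of pairs $(F',p)$ with $F'(p)=0$. It is a vector bundle over $\T^n$, so it is smooth and irreducible of dimension $\dim\cF$. Since $X$ is complete, the systems with no zeros in $X\setminus\T^n$ form an open neighbourhood of $F$. Over this neighbourhood the map $\cY\to\cF$ is proper and affine, hence finite. It is flat there, being a finite map of smooth varieties of equal dimension. So for general $F'$ the scheme $Y'=V_X(J')$ is finite, lies in $\T^n$, and satisfies $\deg Y'=\deg Y$.

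\smallskip
\emph{Step 1: {\rm(\textbf{c})} implies {\rm(\textbf{d})}.} Let $p\in\T^n$, let $z\in\pi^{-1}(p)$, and let $\tau$ be a face of $[r]$. Write $z^\tau$ for the point obtained from $z$ by setting the coordinates outside $\tau$ to zero. The closure of $Gz$ is the union of the orbits $Gz^\tau$, and $\dim Gz^\tau=\dim\tau$. For a facet $\tau$, let $\cY_\tau\subseteq\cY$ be the set of pairs $(F',p)$ such that $V(J',x_{[r]})$ has dimension at least $d$ at $z^\tau$. This condition does not depend on the choice of $z$, and $\cY_\tau$ is closed by semicontinuity.

We claim that $\cY_\tau\neq\cY$. As $k\bb_\tau\notin\Omega$, condition (\textbf{c}) shows that $R$ and $L$ differ in degree $\rho+k\bb_\tau$ for every $k$. Hence $R[x_\tau^{-1}]$ and $L$ differ in degree $\rho$, and therefore in degree $\rho-k\bb_\tau$. For $k\gg0$ and every other facet $\tau'$ we have $\ell_{\tau'}(\rho-k\bb_\tau)<0$, so $R[x_{\tau'}^{-1}]$ vanishes in this degree. Lemma~\ref{L:ishida} and \eqref{e:duality} now give $D(R)_{k\bb_\tau}\neq0$.

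By Lemma~\ref{L:link} there is a form $g\notin I(Y)$ of degree $k\bb_\tau$ with $gI(Y)\subseteq J$. Since $Y$ is reduced, $g(z)\neq0$ for some $z$ lying over a point $p\in Y$. Since $\ell_\tau(\deg g)=0$, only the variables in $\tau$ occur in $g$, so $g(z^\tau)\neq0$. Thus $V(J)$ and $V(I(Y))$ coincide near $z^\tau$. It follows that $(F,p)\notin\cY_\tau$, which proves the claim.

Consequently $\dim\cY_\tau<\dim\cF$, and a general $F'$ is not in the image of any $\cY_\tau$. Let $Z$ be the closure of $\pi^{-1}(Y')$, and let $Z'$ be the union of the other components of $V(J')$. These components lie in $V(x_{[r]})$ and have dimension at least $d$. Suppose that $Z'\neq\emptyset$. The connectedness theorem at the origin gives $\dim(Z\cap Z')\geq d-1$. The set $Z\cap Z'$ is a finite union of orbits $Gz^\tau$ with $\pi(z)\in Y'$ and $\tau\neq[r]$. So it contains one for which $\tau$ is a facet. Then $(F',\pi(z))\in\cY_\tau$, a contradiction. Hence $V(J')=Z$, so $F'$ satisfies \eqref{e:small}. Lemma~\ref{L:ci} gives (\textbf{d}).

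\smallskip
\emph{Step 2: each of {\rm(\textbf{b})} and {\rm(\textbf{d})} implies {\rm(\textbf{a})}.} For a finitely generated graded module $W$ of dimension at most $d$ put
\[
e(W)=\lim_{t\to1^-}(1-t)^d\sum_\al\dim W_\al\,t^{h(\al)} .
\]
Let $Y_0\subset Y_1$ be finite subschemes of $\T^n$ whose lengths differ by one. The graded pieces of $I(Y_0)/I(Y_1)$ have dimension at most one. They are non-zero exactly on a non-empty finite union of translates of $\N\bb$. Such a union contains one translate and lies in another, so $e(I(Y_0)/I(Y_1))=e(\K[\N\bb])$. By additivity, $e(S/I(Y))$ depends only on $\deg Y$.

If (\textbf{d}) holds, then $Y'$ is a complete intersection for general $F'$, by Lemma~\ref{L:ci}. Therefore
\begin{equation}\label{e:bezout}
e(R)=\prod_ih(\al_i)\Big/\prod_jh(\bb_j).
\end{equation}
If (\textbf{b}) holds, then \eqref{e:bezout} follows directly from the Hilbert series of $R$.

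Substitute $x_j=y_j^{h(\bb_j)}$. This is a finite free extension of $S$ to a standard graded polynomial ring, and it multiplies $e$ by $\prod_jh(\bb_j)$. The $F_i$ become forms of degrees $h(\al_i)$ on $\Pp^{r-1}$. The components of their intersection that meet the torus have codimension $n$. By \eqref{e:bezout}, their degrees, counted with lengths, add up to $\prod_ih(\al_i)$. The refined B\'ezout theorem leaves no room for another component. Hence $V(J)=V(I(Y))$, so \eqref{e:small} holds. Lemma~\ref{L:ci} gives (\textbf{a}).
\end{proof}

\subsection{Intersections of ample hypersurfaces}

When \eqref{e:hall} fails, the regularity of $V_X(J)$ may vary with the system \cite{CN}. The optimal bound in terms of the degrees is then the set
\[
\reg(\al_1,\dots,\al_n)=\bigcap\{\reg(V_X(J)):F\in\cF,\ V_X(J)\text{ finite}\}.
\]
In the next theorem the sufficiency of the condition is the standard Koszul argument, as used in \cite{BT,CN}. The point is that the condition is also necessary.

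\begin{tm}\label{T:ample}
Let $X$ be a smooth complete toric surface or a product of projective spaces, and let $\al_1,\dots,\al_n$ be ample. Then $\al\in\reg(\al_1,\dots,\al_n)$ if and only if
\begin{equation}\label{e:coh}
H^{|I|}(X,\cO(\al-\al_I))=0\quad\text{for all non-empty }I\subseteq[n].
\end{equation}
\end{tm}

\begin{proof}
If $Y=V_X(J)$ is finite, its ideal sheaf $\cI_Y$ is resolved by the sheaves $\cK_s=\bigoplus_{|I|=s}\cO(-\al_I)$ with $1\leq s\leq n$. So \eqref{e:coh} gives $H^1(\cI_Y(\al))=0$, and hence $\al\in\reg(Y)$.

For the converse we use a form of the residue theorem, cf.\ \cite{GH}. Let $V$ be smooth and projective of dimension $k\geq1$. Let $Z\subset V$ be a finite scheme cut out by sections of $k$ line bundles with tensor product $\Lambda$, and let $A$ be a line bundle. If a section $s$ of $\omega_V\otimes\Lambda\otimes A^{-1}$ is not zero on $Z$, then $H^0(A)\to H^0(A|_Z)$ is not onto. Indeed, through the Koszul resolution $s$ defines a class in $\Ext^{k-1}(\cI_Z\otimes A,\omega_V)$. Its image in $\Ext^k(A|_Z,\omega_V)=H^0(A|_Z)^*$ is $s|_Z\neq0$. By exactness, this image maps to zero in $\Ext^k(A,\omega_V)=H^0(A)^*$.

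\smallskip
Case (1): $X$ is a product of projective spaces. Suppose that \eqref{e:coh} fails for $I$. By the K\"unneth formula there is a subvariety $V$ of dimension $|I|$, the product of some of the factors with points in the others, such that $H^{|I|}(V,\cO(\al-\al_I))\neq0$. Serre duality gives a non-zero section $s$ of $\omega_V(\al_I-\al)$.

For $i\notin I$ take $F_i$ general among the forms vanishing on $V$. These linear systems have no base points outside $V$, so the common zero set has dimension $|I|$. For $i\in I$ take $F_i$ general. Then $Y$ is finite. The scheme $Z=Y\cap V$ is non-empty, is cut out in $V$ by the $F_i$ with $i\in I$, and avoids the zeros of $s$. The restriction of $S_\al$ to $Z$ is not onto, so $\al\notin\reg(Y)$.

\smallskip
Case (2): $X$ is a surface. Let $\al\in\reg(\al_1,\al_2)$. The argument above with $V=X$ gives \eqref{e:coh} for $I=\{1,2\}$. Every point of $X$ lies on some finite $V_X(J)$, so $S_\al$ has no base points. Hence $H^1(\cO(\al))=0$, and $H^1(\cI_Y(\al))=0$ for every finite $Y=V_X(J)$. The Koszul resolution then shows that multiplication by $F_2$ maps $H^1(\cO(\al-\al_1-\al_2))$ onto $H^1(\cO(\al-\al_1))$.

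Every non-zero $F_2$ belongs to a system with finitely many zeros. By Serre duality, multiplication by any monomial of degree $\al_2$ is therefore injective on $H^1(\cO(\gamma))$, where $\gamma=\al_1-\al-\bb_{[r]}$. We show that this forces $H^1(\cO(\gamma))=0$. That gives \eqref{e:coh} for $I=\{1\}$, and the case $I=\{2\}$ is symmetric.

Arrange the rays in a cycle. For $u\in\Z^r$ let $N_u$ be the subgraph induced on $\{j:u_j<0\}$. Then $H^1(\cO(\gamma))=\bigoplus_{\deg u=\gamma}\widetilde H^0(N_u,\K)$, and multiplication by $x^{u'}$ is restriction to $N_{u+u'}\subseteq N_u$; see \cite[Theorem 9.1.3]{CLS} and \cite{EMS}.

Suppose that $N_u$ is disconnected for some $u$ of degree $\gamma$. Choose $a,b$ with $u_a,u_b\geq0$ such that both open arcs between them meet $N_u$. One of these arcs, call it $A$, spans an angle of at most $180^\circ$. Let $c\in N_u$ lie on the other arc. The closed sector spanned by $A$ is the intersection of two half-planes, bounded by $\R v_a$ and $\R v_b$, and it does not contain $v_c$. So there is a primitive $m\in M$, orthogonal to $v_a$ or to $v_b$, which is non-negative on both, positive on $A$, and negative on $v_c$.

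Add to $u$ the largest non-negative integer multiple of $(\la m,v_j\ra)_j$ for which $N_u$ still meets $A$. This does not change the degree. We still have $u_a,u_b\geq0>u_c$, and now $u_j+\la m,v_j\ra\geq0$ for all $j\in A$. As $\al_2$ is ample, the lattice polygon $P_{\al_2}$ has an edge parallel to $m$. So it has two lattice points differing by $m$, and there is a monomial $x^{u'}$ of degree $\al_2$ with $u'_j\geq\la m,v_j\ra$ for all $j$. Then $N_{u+u'}$ misses $A$. Hence $x^{u'}$ annihilates the non-zero class of the indicator function of $N_u\cap A$. This contradicts injectivity.
\end{proof}

\begin{ex}
Condition \eqref{e:coh} is not necessary in general. Let $X$ be the $\Pp^1$-bundle over $\Pp^1\times\Pp^1$ with
\[
\deg x_0=\deg x_1=(1,0,0),\quad \deg y_0=\deg y_1=(0,1,0),\quad \deg z_0=(-1,0,1),\quad \deg z_1=(0,-1,1).
\]
Totaro \cite{Tot} used this threefold for a related counterexample on partial ampleness. Its semi-ample degrees form $\N^3$. For $c\geq0$, the cohomology of $\cO(a,b,c)$ is that of $\bigoplus_{i=0}^c\cO(a+i,b+c-i)$ on the base.

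Take $\al_1=\al_2=(3,3,1)$, $\al_3=(1,1,1)$ and $\al=(3,3,4)$. The only non-zero group in \eqref{e:coh} is $H^2(\cO(\al-\al_1-\al_2))=H^2(\cO(-3,-3,2))$. It is spanned by $\xi=z_0z_1/(x_0x_1y_0y_1)$. If a monomial $\mu$ occurs in $F_3$, then $\xi/\mu$ is a class in $H^2(\cO(-4,-4,1))$, and $F_3\cdot(\xi/\mu)$ is a non-zero multiple of $\xi$. So $H^2(\cK_3(\al))\to H^2(\cK_2(\al))$ is onto. Since $H^1(\cK_1(\al))$ and $H^3(\cK_3(\al))$ vanish, we get $H^1(\cI_Y(\al))=0$ whenever $Y=V_X(J)$ is finite. Thus $\al\in\reg(\al_1,\al_2,\al_3)$.
\end{ex}

\section{Evaluation codes on complete intersections}\label{S:codes}

Let $\K=\overline{\F}_q$, and let $Y\subseteq(\F_q^*)^n$ be a reduced complete intersection. For $\al\in\N\bb$, the code $\cC_{\al,Y}\subseteq\F_q^{Y}$ is spanned by the vectors $(\chi^m(p))_{p\in Y}$ with $m\in P_\al\cap M$. Dividing by a Laurent monomial of degree $\al$ identifies $L_\al$ with $\K^Y$, and $R_\al$ with $\cC_{\al,Y}\otimes\K$.

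Duality for toric complete intersection codes was studied by \c{C}elebi Demirarslan and Soprunov \cite{CS}, using the toric Euler--Jacobi theorem. Part (\textbf{ii}) below gives the dual in every degree. The passage from a Cayley--Bacharach property to a distance bound in part (\textbf{iii}) follows Gold, Little and Schenck \cite{GLS} and Soprunov \cite{Sop}, whose bounds apply up to the critical degree.

\begin{tm}\label{T:codes}
Let $\al\in\N\bb$.\\
{\rm(\textbf{i})} If $\al\in\rho+\Omega$, then $\cC_{\al,Y}=\F_q^Y$. Otherwise $\cC_{\al,Y}$ has minimum distance at least $2$.\\
{\rm(\textbf{ii})} There are $\lambda_p\in\F_q^*$ such that the dual of $\cC_{\al,Y}$ is spanned by the vectors $(\lambda_p\chi^m(p))_{p\in Y}$ with $m\in\bigcup_\tau P^\tau_{\rho-\al}\cap M$. Here $\tau$ runs over the facets of $[r]$.\\
{\rm(\textbf{iii})} Let $\gamma\in\N\bb$ be such that, for all $p\neq p'$ in $Y$, some form of degree $\gamma$ vanishes at $p'$ and not at $p$. If $\al+k\gamma\notin\rho+\Omega$ for some $k\geq0$, then $\cC_{\al,Y}$ has minimum distance at least $k+2$.
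\end{tm}

\begin{proof}
(\textbf{i}) This restates parts (\textbf{i}) and (\textbf{iii}) of Theorem~\ref{T:torus}.

(\textbf{ii}) Proposition~\ref{P:acm} provides a single functional $\lambda$ on $L_\rho$. Identify $L_\rho$ with $\K^Y$ through the product of the monomials chosen in degrees $\al$ and $\rho-\al$, and write $\lambda=(\lambda_p)_{p\in Y}$. By \eqref{e:duality} we have $\dim(L/\Theta)_\rho=\dim R_0=1$, so the kernel of $\lambda$ is $\Theta_\rho$. This space is spanned by $\F_q$-rational vectors, so we may scale $\lambda$ to be $\F_q$-rational. If $\lambda_p=0$, then \eqref{e:perp} gives $L_p\subseteq R$. This is impossible, since $L_p$ is non-zero in every degree. Finally, $\Theta_{\rho-\al}$ is spanned by the monomials corresponding to the lattice points of the polyhedra $P^\tau_{\rho-\al}$. The claim now follows from \eqref{e:perp}.

(\textbf{iii}) Suppose that a form of degree $\al$ is non-zero at exactly $s$ points of $Y$, where $1\leq s\leq k+1$. Let $p$ be one of them. Multiply the form by $s-1$ forms of degree $\gamma$, each vanishing at one of the other points and not at $p$. Then multiply by a monomial of degree $(k-s+1)\gamma$. The product has degree $\al+k\gamma$ and is non-zero only at $p$. This contradicts Theorem~\ref{T:torus}\,(\textbf{iii}).
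\end{proof}

\begin{ex}
Consider the threefold of \cite[Example 4.7]{SS} over $\F_5$. In a suitable basis of $\cA$, the variables $x,y,z,w,t$ have degrees $(1,0),(1,0),(0,1),(0,1),(2,2)$. The ideal
\[
J=\la x^4-y^4,\ z^4-w^4,\ (xyzw)^4-t^4\ra
\]
defines a complete intersection $Y$ of $64$ points in the torus. We have $\rho=(8,8)$, so $\reg(Y)=(9,9)+\N^2$. The bound \eqref{e:old} gives only $(12,12)+\N^2$.

The degree studied in \cite{SS} is $\al=(7,5)$ in this basis. By Theorem~\ref{T:torus}\,(\textbf{ii}), for $k\gg0$,
\[
\dim\cC_{\al,Y}=64-H_Y(k,3)-H_Y(1,k)+H_Y(1,3)=64-24-8+8=40,
\]
which is the value found there.

The degree $\al=(9,2)$ is not below the critical degree. The forms of degree $\gamma=(2,2)$ separate the points of the torus, and $\al+3\gamma=(15,8)\notin\reg(Y)$. Hence $\cC_{\al,Y}$ has minimum distance at least $5$.
\end{ex}

\end{document}
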